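\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,paralist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RP}{\mathbb{RP}^3}
\newcommand{\F}{\mathcal{F}}
\newcommand{\sm}{\smallsetminus}

\begin{document}

\title[The Projective Quadrisecant Problem]{Configuration Spaces, Intersection Numbers, and the Projective Quadrisecant Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an intersection theorem for families of paths indexed by pairs of points on two surfaces in $S^3$, and use it to prove two conjectures of Kuperberg. A nontrivial link in $\RP$ that misses a topological plane has four collinear points, and an algebraic surface that misses a topological plane and bounds nontrivially linked solid tori has degree at least eight. An explicit surface of degree eight bounds a solid trefoil, which answers a question from the same list. We also count the quadrisecants on an open set of embeddings built from any knot diagram. The count shows that the lower bound proposed by Morton and Mond fails for every nontrivial knot that is not both prime and alternating.
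\end{abstract}

\maketitle

\section{Introduction}

Must a knotted or linked curve in real projective space meet some straight line four times? Four such points form a \emph{quadrisecant}. In $\R^3$ the question goes back to E.~Pannwitz \cite{Pann}, who in 1933 found quadrisecants on nontrivial generic polygonal knots. H.R.~Morton and D.M.Q.~Mond \cite{MM} treated generic smooth knots, and G.~Kuperberg \cite{Kup} treated all nontrivial tame links. The survey \cite{Denne} describes later work. Kuperberg deduced that an algebraic surface in $\R^3$ which bounds knotted or linked solid tori has degree at least $8$.

The natural home of an algebraic surface is $\RP$. Call the image of a flat plane under a homeomorphism of $\RP$ a \emph{topological plane}. The last section of \cite{Kup} includes the following two conjectures and one question.
\begin{compactenum}[(A)]
\item A nontrivial link in $\RP$ that misses some topological plane has four collinear points.
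\item An algebraic surface in $\RP$ that misses some topological plane and bounds nontrivially linked solid tori has degree at least $8$.
\item What is the least degree of an algebraic surface in $\R^3$ that bounds a tubular neighborhood of a trefoil?
\end{compactenum}
We prove (A) and (B), and we show that the answer to (C) is $8$.

The conjectures do not reduce to the affine case, because a link that misses a topological plane may meet every flat one. The proof in \cite{Kup} also ends with an appeal to a farthest point, and this convexity argument is not available in $\RP$. The closest projective result we know is due to J.~Viro \cite{Viro}, who uses linking numbers to bound from below the number of lines meeting four disjoint curves. It does not apply to knots, or to links whose linking numbers vanish.

Our strategy resembles that of J.~Cantarella, E.~Denne and J.~McCleary on the square-peg problem \cite{CDM}. They describe special configurations as the intersection of two subsets of a configuration space. They then show that these subsets do not meet on the boundary, where points collide, and compute an intersection class. Configuration spaces were applied to affine quadrisecants earlier by R.~Budney, J.~Conant, K.P.~Scannell and D.~Sinha \cite{BCSS}. Our problem presents two obstacles to this strategy:
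\begin{compactenum}
\item Colliding points on a smooth curve become collinear in the limit, so the two obvious subsets always meet on the boundary. We work instead with configurations of points on surfaces in the complement of the link. An incompressible surface keeps the four points apart, and so takes over the role of Kuperberg's topologically nontrivial secants.
\item A line may cross a topological plane many times, so it has no preferred point at infinity. We make such a point part of the configuration.
\end{compactenum}

Section~\ref{sect:config} constructs the surfaces. In Section~\ref{sect:intersection} we show that a family of paths, each meeting the link essentially once, has degree zero at both ends. A cup product then gives our main tool, Theorem~\ref{thm:tool}. Section~\ref{sect:projective} applies it to great circles and settles (A), (B) and (C).

In Section~\ref{sect:count} we use the method of \cite{CDM} for counting, with multijet transversality and a higher-order form of its boundary condition. Morton and Mond conjectured that a generic knot of crossing number $n$ has at least $\binom n2$ quadrisecants. We show that this fails for every nontrivial knot that is not both prime and alternating, and that it can fail by a constant factor. We do not decide the prime alternating case.

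\section{Configuration Spaces}\label{sect:config}

This section fixes terminology and sets up the surfaces on which our configurations lie. As in \cite{Kup}, links and solid tori are tame, but they need not be smooth. We use freely that tame surfaces in a $3$-manifold can be smoothed, and that an open $3$-cell is diffeomorphic to $\R^3$ (see \cite{Moise}).

\begin{definition}[\cite{Sinha}, \cite{CDM}]
For a manifold $M$, let $C_n(M)$ be the space of ordered $n$-tuples of distinct points of $M$. Its compactification $C_n[M]$ adds a boundary, which records the directions and relative rates of collisions. Two subsets of $C_n(M)$ are \emph{boundary-disjoint} if their closures have no common point in this boundary.
\end{definition}

A compact subset of $C_n(M)$ is boundary-disjoint from every subset. In Sections~\ref{sect:intersection} and~\ref{sect:projective} all of our configurations lie in a compact submanifold of $C_2(S^3)$.

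\begin{definition}
Let $Y$ be an open subset of $S^3$ or $\RP$. A smooth, closed, connected, orientable surface $F\subset Y$ is \emph{incompressible in $Y$} if it has positive genus and $\pi_1F\to\pi_1Y$ is injective.
\end{definition}

\begin{lemma}\label{lem:torus}
Let $N$ be a union of disjoint solid tori in $\R^3$ whose cores form a link $L$. If $L$ is not an unlink, then $\R^3\sm N$ contains a torus that is incompressible in $\R^3\sm L$.
\end{lemma}

\begin{proof}
The exterior $\R^3\sm\operatorname{int}N$ is a deformation retract of $\R^3\sm L$. If some component of $\partial N$ is $\pi_1$-injective in the exterior, take a smooth parallel copy of it. Otherwise the loop theorem \cite{Hempel} gives, for each component of $\partial N$, a disk in the exterior bounded by an essential curve on that component. This curve has linking number zero with the core, so it is a longitude. Thus each component of $L$ bounds a disk missing the other components, and $L$ is an unlink.
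\end{proof}

\begin{definition}
A triple $(X,\Sigma,\F)$ of pairwise disjoint subsets of $S^3$ is \emph{admissible} if
\begin{compactitem}
\item $X$ is compact and $\Sigma$ is a smooth $2$-sphere;
\item $\F$ is a closed surface, each component of which is incompressible in $S^3\sm X$;
\item $\F$ has at least two components on each side of $\Sigma$.
\end{compactitem}
\end{definition}

We write $\RP=S^3/\{\pm1\}$, and $\widetilde A$ for the preimage in $S^3$ of a set $A\subset\RP$. If $P$ is a topological plane, then $\RP\sm P$ is an open $3$-cell. In particular, every line meets $P$, since lines are not contractible in $\RP$.

\begin{lemma}\label{lem:lift}
Let $P$ be a topological plane, and let $X\subset N$ be compact subsets of $\RP\sm P$. Suppose that $F$ misses $N$ and is incompressible in $\RP\sm(P\cup X)$. Then there is an admissible triple $(\widetilde X,\Sigma,\F)$ such that $\F=-\F$ and $\Sigma\cup\F$ misses $\widetilde N$.
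\end{lemma}

\begin{proof}
The preimage of $\RP\sm P$ consists of two disjoint open cells $B$ and $-B$, each mapped diffeomorphically. Let $F_1$ be the lift of $F$ to $B$, and let $F_2$ be a parallel copy close enough to miss $\widetilde N$. Choose a smooth closed ball $D\subset B$ whose interior contains $F_1$, $F_2$ and $\widetilde N\cap B$. Put
$$\Sigma=\partial D,\qquad \F=F_1\cup F_2\cup(-F_1)\cup(-F_2).$$
Each $F_i$ is $\pi_1$-injective in $B\sm\widetilde X$, hence in $D\sm\widetilde X$. Since $\Sigma$ is simply connected, van Kampen's theorem shows that $F_i$ is $\pi_1$-injective in $S^3\sm\widetilde X$. The same holds for $-F_i$ by symmetry.
\end{proof}

\section{Configuration Spaces and Intersection Numbers}\label{sect:intersection}

Throughout this section, $(X,\Sigma,\F)$ is an admissible triple and $Y=S^3\sm X$. No regularity is assumed of $X$, and our paths need only be continuous.

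\begin{definition}
A path $\alpha\colon[0,1]\to S^3$ with endpoints in $Y$ \emph{meets $X$ twice} if there are times $t<u<t'$ with $\alpha(t),\alpha(t')\in X$ and $\alpha(u)\in\F$. Otherwise we call $\alpha$ \emph{single}.
\end{definition}

Since $X$ and $\F$ are disjoint compact sets, the three times cannot collide in a uniform limit of paths. Meeting $X$ twice is therefore a closed condition. This is how we avoid the first obstacle of the introduction.

\subsection{Families of single paths}

In the next two propositions, $S$ is a closed oriented surface, $F$ is a component of $\F$, and $(\alpha_s)_{s\in S}$ is a continuous family of single paths from $F$ to $\Sigma$. We write $f(s)=\alpha_s(0)\in F$ and $g(s)=\alpha_s(1)\in\Sigma$.

\begin{proposition}\label{prop:start}
The map $f\colon S\to F$ has degree zero.
\end{proposition}

\begin{proof}
Suppose not. Let $Z$ be the closed set of those $s$ for which $\alpha_s$ meets $X$.

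We begin by locating the part of $\alpha_s$ that meets $X$. Call an interval $[t_1,t_2]\subset(0,1)$ \emph{good} for $s$ if $\alpha_s([t_1,t_2])$ misses $\F$ and $\alpha_s([0,t_1]\cup[t_2,1])$ misses $X$. This is an open condition on $(s,t_1,t_2)$. For $s\in Z$, good intervals exist because $\alpha_s$ is single. They form a convex set, since each contains $\alpha_s^{-1}(X)$ in its interior and all lie in one component of $(0,1)\sm\alpha_s^{-1}(\F)$. A partition of unity gives continuous functions $t_1,t_2$ near $Z$ that define a good interval on $Z$, and hence on a neighborhood of $Z$. Choose a compact subsurface $S_0$ of that neighborhood with $Z$ in its interior, and let $S_1$ be the closure of $S\sm S_0$.

Over $S_1$ the paths miss $X$, so $f|_{S_1}$ is homotopic in $Y$ to a map into $\Sigma$. Since $F$ is incompressible and aspherical, $f$ is homotopic in $F$ to a map $f'$ that is constant on each component of $S_1$. The degree of $f$ is the sum, over the components $T$ of $S_0$, of the classes
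$$f'_*[T,\partial T]\in H_2(F,f'(S_1))=H_2(F).$$
Fix a component $T$ whose class is nonzero. Then $H=f_*\pi_1T$ has finite index in $\pi_1F$. Indeed, otherwise $f'|_T$ would lift to a noncompact cover of $F$, whose second homology relative to a finite set is zero.

Define $\beta,\tau\colon T\to Y\sm\F$ by
$$\beta(s)=\alpha_s(t_1(s)),\qquad \tau(s)=\alpha_s(t_2(s)).$$
The three parts of the paths give three homotopies:
\begin{compactenum}[(i)]
\item $f|_T\simeq\beta$ in $Y$;
\item $\beta\simeq\tau$ in a component $W$ of $S^3\sm\F$;
\item $\tau\simeq g|_T$ in $Y$.
\end{compactenum}
Because $\F$ is two-sided and $\pi_1$-injective, every component of $Y\sm\F$ is $\pi_1$-injective in $Y$. By (iii), $\tau_*\pi_1T$ is trivial in $\pi_1Y$. It is therefore trivial in the component of $Y\sm\F$ containing $\tau(T)$, and hence in $\pi_1W$. By (ii), $\beta_*\pi_1T$ is also trivial in $\pi_1W$.

Let $Y_0\subset W$ be the component of $Y\sm\F$ containing $\beta(T)$, and put $\Gamma=\beta_*\pi_1T\subset\pi_1Y_0$. The fundamental group of the component of $Y$ containing $F$ acts on the Bass--Serre tree dual to $\F$ (see \cite{Serre}). The group $\Gamma$ fixes the vertex with stabilizer $\pi_1Y_0$. By (i) it is conjugate to $H$, so it also fixes an edge. It therefore fixes an edge incident to that vertex. This means that $\Gamma$ is conjugate in $\pi_1Y_0$ into $\pi_1F'$, where $F'$ is a component of $\F$ bordering $Y_0$, pushed slightly into $Y_0$.

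Now $\Gamma\cong H$ is the group of a closed surface of positive genus, while subgroups of infinite index in $\pi_1F'$ are free. So $\Gamma$ has finite index in $\pi_1F'$. Since $\Gamma$ dies in $\pi_1W$, the map $H_1(F';\Q)\to H_1(W;\Q)$ is zero. But $W$ lies on one side of the original surface $F'\subset S^3$. By Mayer--Vietoris and Alexander duality, the map from $H_1(F';\Q)$ to the homology of either side has rank equal to the genus of $F'$. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:end}
The map $g\colon S\to\Sigma$ has degree zero.
\end{proposition}

\begin{proof}
Put $\Phi(s,t)=\alpha_s(t)$. Being single is an open condition. After a small perturbation that keeps the endpoints on $F$ and $\Sigma$, we may thus assume that $\Phi$ is smooth and transverse to $\F\sm F$.

For $x\notin F\cup\Sigma$, let $d(x)$ be the local degree of $\Phi$ at $x$. This function is locally constant. It jumps by $\pm\deg f$ across $F$ and by $\pm\deg g$ across $\Sigma$. By Proposition~\ref{prop:start}, $d$ is constant on each side of $\Sigma$.

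Each side of $\Sigma$ contains a component $F'\ne F$ of $\F$. The preimage $S'=\Phi^{-1}(F')$ is a closed oriented surface in $S\times(0,1)$. Up to sign, the degree of $\Phi\colon S'\to F'$ is the value of $d$ on $F'$. For $(s,t)\in S'$, the restriction of $\alpha_s$ to $[t,1]$ is a single path from $F'$ to $\Sigma$. Proposition~\ref{prop:start}, applied to this new family, shows that $d=0$ on $F'$. So $d$ vanishes on both sides of $\Sigma$, and $\deg g=0$.
\end{proof}

\subsection{Application to pairs of points}

Let $F_+$ and $F_-$ be components of $\F$, and let $\varphi\colon F_+\to F_-$ be a homeomorphism. Our configuration space is the closed $4$-manifold
$$M=F_+\times\Sigma\subset C_2(S^3).$$
Suppose that each $(p,q)\in M$ is assigned, continuously, a path $\alpha^+_{p,q}$ from $p$ to $q$ and a path $\alpha^-_{p,q}$ from $\varphi(p)$ to $q$. We proceed in three steps.

\begin{description}
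\item[Step 1] Let $V_\pm\subset M$ be the set where $\alpha^\pm$ meets $X$ twice. These sets are closed in $M$. They are therefore compact, and cannot meet on the boundary of $C_2[S^3]$.

\item[Step 2] Let $a,b\in H^2(M;\Q)$ be the pullbacks of the orientation classes of $F_+$ and $\Sigma$, and put $U_\pm=M\sm V_\pm$. Every class in $H_2(U_\pm;\Z)$ is represented by a map of a closed oriented surface into $U_\pm$, and such a map indexes a family of single paths. By Propositions~\ref{prop:start} and~\ref{prop:end}, both $a$ and $b$ vanish on this class. So $a$ and $b$ restrict to zero on $U_+$ and on $U_-$.

\item[Step 3] Lift $a$ to $H^2(M,U_+;\Q)$ and $b$ to $H^2(M,U_-;\Q)$. The product of the lifts lies in $H^4(M,U_+\cup U_-;\Q)$ and maps to $a\smile b$. Since $\langle a\smile b,[M]\rangle=\pm1$, the sets $U_+$ and $U_-$ do not cover $M$.
\end{description}

These steps prove the following theorem.

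\begin{theorem}\label{thm:tool}
For any admissible triple, and any two families of paths as above, there is a pair $(p,q)\in F_+\times\Sigma$ such that both $\alpha^+_{p,q}$ and $\alpha^-_{p,q}$ meet $X$ twice.
\end{theorem}

Step 3 is the classical covering argument of Lusternik and Schnirelmann. B.~Bukh and A.~Hubard \cite{BH} used an intersection product in the space of affine lines to find a line meeting two pairs of curves with nonzero linking numbers. Here Propositions~\ref{prop:start} and~\ref{prop:end} take the place of the linking numbers.

\section{The projective quadrisecant problem}\label{sect:projective}

We now take our paths to be arcs of great circles. This gives one statement about compact sets, from which both conjectures follow.

\subsection{Lines meeting a compact set}

\begin{theorem}\label{thm:main}
Let $P\subset\RP$ be a topological plane, and let $X\subset N$ be compact subsets of $\RP\sm P$. Suppose that some surface disjoint from $N$ is incompressible in $\RP\sm(P\cup X)$. Then some line contains eight distinct points which, in cyclic order, lie alternately in $X$ and outside $N$.
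\end{theorem}

\begin{proof}
Take the triple $(\widetilde X,\Sigma,\F)$ of Lemma~\ref{lem:lift}. Let $F_+$ be a component of $\F$, let $F_-=-F_+$, and let $\varphi(p)=-p$. For $(p,q)\in F_+\times\Sigma$ we have $q\ne\pm p$. So there is a unique half great circle from $p$ through $q$ to $-p$, and it depends continuously on $(p,q)$. Let $\alpha^+_{p,q}$ and $\alpha^-_{p,q}$ be its arcs from $p$ to $q$ and from $-p$ to $q$.

By Theorem~\ref{thm:tool}, one of these half circles contains points in the order
$$p,\ x_1,\ r,\ x_2,\ q,\ x_3,\ r',\ x_4,\ -p,$$
with $x_i\in\widetilde X$ and $r,r'\in\F$. The points $p,r,q,r'$ lie outside $\widetilde N$. The half circle projects onto a line of $\RP$, and the projection identifies only its two endpoints.
\end{proof}

\subsection{Links and algebraic surfaces}

A nontrivial link in $\RP$ that misses $P$ is not an unlink in the cell $\RP\sm P$. Solid tori are \emph{nontrivially linked} if their cores form a nontrivial link. This includes the case of one knotted solid torus.

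\begin{theorem}[Conjecture (A)]\label{thm:A}
Let $L\subset\RP$ be a nontrivial link that misses a topological plane. Then there is a line $\ell$ such that $\ell\cap L$ has at least four components. In particular, $L$ has four collinear points.
\end{theorem}

\begin{proof}
Let $N$ be a closed tubular neighborhood of $L$ that misses the plane. Apply Lemma~\ref{lem:torus}, and then Theorem~\ref{thm:main} with $X=L$.
\end{proof}

\begin{theorem}[Conjecture (B)]\label{thm:B}
Suppose that the real zero set $A\subset\RP$ of a homogeneous polynomial of degree $d$ misses a topological plane $P$, and contains the boundary of a union $N$ of nontrivially linked solid tori. Then $d\ge8$.
\end{theorem}

\begin{proof}
The plane $P$ is connected and misses $\partial N$. It cannot lie in a solid torus, because the projective plane does not embed in $\R^3$. So $N$ misses $P$.

Apply Lemma~\ref{lem:torus} and Theorem~\ref{thm:main}, with $X$ the union of the cores. We obtain eight points on a line $\ell$, lying alternately in the interior of $N$ and outside $N$. Each of the eight open arcs between them meets $\partial N\subset A$. Since $\ell$ meets $P$, it is not contained in $A$. The polynomial therefore restricts to a nonzero form of degree $d$ on $\ell$ with at least eight distinct roots.
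\end{proof}

\begin{remark}
The topological plane cannot be dropped from Theorem~\ref{thm:B}. The two quadrics $x_0^2+x_1^2=4(x_2^2+x_3^2)$ and $4(x_0^2+x_1^2)=x_2^2+x_3^2$ bound disjoint tubular neighborhoods of two skew lines, and their union has degree $4$.
\end{remark}

\subsection{The trefoil}

The bound is attained by a single knotted torus. On $\R^3$, put
$$\zeta=x+iy,\qquad w=\tfrac14(|\zeta|^2-5)+iz,\qquad G=\zeta^3-w-6-12\bar w-8\bar w^2.$$
The polynomial $w$ has degree $2$ in $(x,y,z)$, so $|w|^2-1$ and $G$ have degree $4$.

\begin{theorem}[Question (C)]\label{thm:C}
For all sufficiently small $\epsilon>0$, the equation
\begin{equation}\label{eq:octic}
(|w|^2-1)^2+|G|^2=\epsilon\bigl(1-(z/2)^8\bigr)
\end{equation}
defines the smooth boundary of a tubular neighborhood of a trefoil, with no real points at infinity. Hence the least degree of an algebraic surface in $\R^3$ bounding a tubular neighborhood of a trefoil is $8$.
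\end{theorem}

\begin{proof}
The set $|w|=1$ is a torus of revolution about the $z$-axis, with coordinates $\arg\zeta$ and $\arg w$. On it we have $G=\zeta^3-w(1+2\bar w)^3$. So $G$ vanishes at a point of this torus exactly when $\zeta=u(1+2\bar w)$ for some $u$ with $u^3=w$. These points form the simple closed curve
$$K=\{\zeta=u+2u^{-2},\ z=\operatorname{Im}u^3 : |u|=1\},$$
on which $w=u^3$ because $|\zeta|^2=5+4\operatorname{Re}u^3$. Along $K$, the function $w$ has winding number $3$ and $\zeta$ has winding number $-2$. So $K$ is a trefoil.

Let $R$ be the left side of \eqref{eq:octic}. Then $R\ge0$, with equality exactly on $K$. Along $K$, the differential of $|w|^2$ is nonzero and annihilates rotation about the $z$-axis. The derivative of $G$ under this rotation is $3i\zeta^3\neq0$. So the Hessian of $R$ is positive definite normal to $K$.

If $|z|\ge2$, then $R\ge(z^2-1)^2>0$ and \eqref{eq:octic} has no solutions. On the slab $|z|<2$, the function $R/(1-(z/2)^8)$ is proper, and it has a Morse--Bott minimum along $K$. Its small positive levels are thus regular and bound tubular neighborhoods of $K$.

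The terms of degree $8$ in \eqref{eq:octic} give the form $\frac{65}{256}|\zeta|^8+\frac{\epsilon}{256}z^8$, which is positive definite. So the degree is $8$, and there are no real points at infinity. The matching lower bound is Kuperberg's affine result \cite{Kup}.
\end{proof}

For comparison, the explicit solid trefoil of S.~Klaus \cite{Klaus} has degree $14$. Taking $P$ to be the plane at infinity in Theorem~\ref{thm:A} gives a new proof of the main theorem of \cite{Kup}, with no approximation by generic links.

\section{Counting quadrisecants}\label{sect:count}

We return to smooth knots $\gamma\colon S^1\hookrightarrow\R^3$ and ask how few quadrisecants they can have. The collinear quadruples form a closed submanifold $\mathcal Q\subset C_4(\R^3)$ of codimension $4$. To count its intersections with $C_4(\gamma(S^1))$ we must again deal with collisions, and this time we do so by recording orders of contact.

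\subsection{Generic knots}

\begin{definition}
Let $\ell$ be a line, and let $\pi\colon\R^3\to\R^2$ be an affine surjection with zero set $\ell$. The \emph{multiplicity} of $\ell$ at $t\in S^1$ is the order of vanishing of $\pi\circ\gamma$ at $t$. We call $\gamma$ \emph{generic} if
\begin{compactenum}[(G1)]
\item on any line of total multiplicity at least $4$, every multiplicity is at most $1$;
\item $C_4(\gamma(S^1))$ is transverse to $\mathcal Q$.
\end{compactenum}
\end{definition}

Condition (G1) is our substitute for boundary-disjointness.

\begin{proposition}\label{prop:generic}
The generic knots are open and dense in the $C^\infty$-topology. A generic knot has finitely many quadrisecants, and their number is locally constant.
\end{proposition}

\begin{proof}
Fix a partition $m_1+\dots+m_k=4$. Consider the $k$-fold $3$-jets with distinct values and nonzero first derivatives that have multiplicity at least $m_1,\dots,m_k$ with a common line. The line is determined by the jets, and we impose eight conditions on four parameters. So these jets form a submanifold of codimension $4$. By the multijet transversality theorem \cite[Theorem II.4.13]{GG}, a dense set of knots is transverse to all these submanifolds. For $k\le3$ transversality means disjointness, which gives (G1). For $k=4$ it gives (G2).

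Now let $\gamma$ be generic, and let $\gamma_\nu\to\gamma$. Suppose that a line $\ell_\nu$ meets $\gamma_\nu$ at four parameters, listed with multiplicity. Pass to a subsequence on which the lines and the parameters converge. If $m$ of the parameters have the same limit, apply Rolle's theorem to each coordinate of $\pi_\nu\circ\gamma_\nu$. It shows that the limit line has multiplicity at least $m$ there. By (G1), the four limits are distinct.

Taking $\gamma_\nu=\gamma$, we see that $C_4(\gamma(S^1))\cap\mathcal Q$ is compact, and so finite by (G2). In general, we see that knots close to $\gamma$ satisfy (G1) and have all their quadrisecants close to those of $\gamma$. By the implicit function theorem, each quadrisecant of $\gamma$ has exactly one such neighbor, and it is transverse.
\end{proof}

\subsection{A model on the paraboloid}

A \emph{bridge} of length $b\geq1$ in a knot diagram is an arc that passes over $b$ crossings and under none. A \emph{bridge system} is a collection of disjoint bridges that pass over all the crossings. Fix a diagram and a bridge system with lengths $b_1,\dots,b_k$.

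Choose a smooth function $H$ on $\R$ that is positive on $(-1,1)$, zero elsewhere, and equal to its maximum $\eta$ on $[-\frac12,\frac12]$. After multiplying by a small constant, we have $H''>-2$ and $\eta\le\frac1{16}$. Choose points $c_1,\dots,c_k\in\R^2$, no three collinear, and unit vectors $e_i$ such that the line $\Lambda_i=c_i+\R e_i$ contains no other $c_j$. Let $\Delta_i$ be the disk of radius $2\delta$ about $c_i$. We can choose $\rho>0$ and $0<\delta<\rho/4$ so that
\begin{compactitem}
\item the disks are at least $\rho$ apart;
\item no line meets three of them;
\item $\Lambda_i$ meets no disk other than $\Delta_i$.
\end{compactitem}

Apply an orientation-preserving diffeomorphism of the plane that moves the $i$th bridge into $\Delta_i$. We arrange that the diagram meets $\Delta_i$ in the diameter along $\Lambda_i$ and in $b_i$ perpendicular chords, which are the understrands. We put the chords at positions $\langle x-c_i,e_i\rangle=\delta\sigma$, for $b_i$ distinct values of $\sigma$ with $|\sigma|<\sqrt\eta$. There are no crossings outside the disks.

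The \emph{excess} of a point $(x,z)\in\R^2\times\R$ is $E=z-|x|^2$. Lift the diagram to a knot $\gamma$ by giving the point $c_i+se_i$ of the $i$th diameter the excess
$$h(s)=\delta^2H(s/\delta),$$
and giving every other strand excess zero. Then $\gamma$ is a smooth knot with the given diagram. From now on, ``bridge'' means one of the $k$ open arcs of $\gamma$ where $E>0$. We call the remaining points of $\gamma$ \emph{floor points}.

On a nonvertical line, parametrized by horizontal arclength $s$, the excess is a quadratic polynomial with leading term $-s^2$. On a vertical line it is linear and nonconstant. At a floor point, $E\circ\gamma$ vanishes to infinite order. So if $\ell$ has multiplicity $m$ at a floor point, then $E|_\ell$ vanishes there to order at least $m$. Thus \emph{the floor points contribute at most $2$ to the total multiplicity of any line.}

\begin{lemma}\label{lem:one}
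If the multiplicities of $\ell$ on one bridge add up to at least $2$, then its total multiplicity is at most $3$.
\end{lemma}

\begin{proof}
Say that this is the $i$th bridge. Then $\ell$ is not vertical and lies in the vertical plane over $\Lambda_i$, so it misses the other bridges. Let $E(s)$ be the excess of $\ell$ over $c_i+se_i$. The function $h-E$ has positive second derivative on $\R$, so it has at most two zeros counted with multiplicity. Both are accounted for by the bridge.

A floor point of $\ell$ with $|s|\ge\delta$ would be a further zero. So every floor point of $\ell$ lies on one of the $b_i$ understrands. It has multiplicity $1$, because the understrands are transverse to the vertical plane.

Suppose that there are two such points, at $s'<s''$. Then $E(s)=(s-s')(s''-s)$. On $[s',s'']$ we have $E\le(s''-s')^2/4<\eta\delta^2=h$, and elsewhere $E<0\le h$. So $h-E$ has no zeros, a contradiction.
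\end{proof}

\begin{lemma}\label{lem:two}
Let $i\ne j$. Exactly $b_ib_j$ lines of total multiplicity at least $4$ meet both the $i$th and the $j$th bridge. Each of them meets $\gamma$ in exactly four points, all of multiplicity $1$, and these form a transverse intersection with $\mathcal Q$.
\end{lemma}

\begin{proof}
Let $\ell$ be such a line. It meets no third bridge, and by Lemma~\ref{lem:one} it meets each of the two bridges once, with multiplicity $1$. Let these points lie over $y=c_i+se_i$ and $y'=c_j+te_j$. The excess of $\ell$ is positive at both, so it has two simple zeros. They lie over points $x,x'$, in the order $x,y,y',x'$. Both zeros must be floor points of multiplicity $1$.

We have $|y-x|\,|y-x'|=h(s)\le\delta^2$, so $|y-x|\le\delta^2/\rho<\delta/4$. In particular $x\in\Delta_i$. The point $x$ is not on $\Lambda_i$, because $y'$ is not. Thus $x$ lies on an understrand, at some position $\delta\sigma$, and it follows that $|s|<\delta/2$. Likewise $x'$ lies on an understrand at some position $\delta\sigma'$, and $|t|<\delta/2$.

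Both bridge points therefore have excess $\eta\delta^2$. Hence
\begin{equation}\label{eq:outer}
x=y-v(y'-y),\qquad x'=y'+v(y'-y),
\end{equation}
where $v(\xi)=r\xi/|\xi|$ and $r>0$ solves $r(r+|\xi|)=\eta\delta^2$. For $|\xi|\ge\rho$ we have $r\le\delta^2/\rho$ and $|dr/d|\xi||\le r/|\xi|$. So $|v|<\delta/4$ and $\|Dv\|\le\delta^2/\rho^2<1/16$.

The conditions that $x$ and $x'$ lie on the given understrands say that $(s,t)$ is a fixed point of
$$\Theta(s,t)=\bigl(\delta\sigma+\langle v(y'-y),e_i\rangle,\ \delta\sigma'-\langle v(y'-y),e_j\rangle\bigr).$$
This map sends the square $[-\frac\delta2,\frac\delta2]^2$ into its interior, and its derivative has norm at most $1/8$ for the supremum norm. So it has exactly one fixed point. Conversely, that fixed point defines a quadrisecant by \eqref{eq:outer}. There are $b_ib_j$ choices of $(\sigma,\sigma')$.

For transversality, it suffices to show that a vector tangent to both $C_4(\gamma(S^1))$ and $\mathcal Q$ is zero. The four excesses are stationary along such a vector, because they are locally constant on $\gamma$. On $\mathcal Q$, the outer points are smooth functions of the inner points and of their own excesses, because the zeros of $E|_\ell$ are simple. The velocities of $x$ and $x'$ are therefore found by differentiating \eqref{eq:outer}. These velocities are perpendicular to $e_i$ and $e_j$, so the velocity of $(s,t)$ is fixed by $D\Theta$. It must be zero, and then so are the velocities of $x$ and $x'$.
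\end{proof}

\subsection{The count and its consequences}

\begin{theorem}\label{thm:count}
Suppose that a diagram of the knot $K$ has $n$ crossings and a bridge system with lengths $b_1,\dots,b_k$. Then there is a nonempty open set of smooth embeddings of type $K$, each of which is generic and has exactly
$$\sum_{i<j}b_ib_j=\binom n2-\sum_i\binom{b_i}2$$
quadrisecants.
\end{theorem}

\begin{proof}
A line of total multiplicity at least $4$ has multiplicity at least $2$ on the bridges. By Lemma~\ref{lem:one}, it meets two different bridges. Lemma~\ref{lem:two} then shows that the model $\gamma$ is generic and has the stated number of quadrisecants. Now apply Proposition~\ref{prop:generic}.
\end{proof}

Because the set is open, it meets every dense class of knots. So the next result does not depend on how one defines ``generic''.

\begin{corollary}\label{cor:MM}
Let $K$ be a nontrivial knot of crossing number $n$ that is not both prime and alternating. Then an open set of embeddings of $K$ has fewer than $\binom n2$ quadrisecants. For a connected sum of $m$ trefoils we have $n=3m$, and an open set of embeddings has exactly $4m^2-m$ quadrisecants, which is asymptotic to $\frac89\binom n2$.
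\end{corollary}

\begin{proof}
Take a diagram with $n$ crossings. If it is not alternating, then it has two consecutive overcrossings, and hence a bridge system with some $b_i=2$.

If the diagram is alternating, then $K$ is composite. By Menasco's theorem \cite{Menasco}, a reduced alternating diagram of a composite knot admits a circle that meets it in two points and has crossings on both sides. Turn the inner tangle over about the axis through these two points. This preserves the knot type and the number of crossings, and it makes the diagram nonalternating.

For the sum of trefoils, start with a three-crossing diagram, read from just before an overcrossing. Insert a second such diagram immediately after this first overcrossing, a third after the first overcrossing of the second, and so on. The result has $3m$ crossings, and a bridge system with one bridge of length $m$ and $2m$ bridges of length $1$. The same knot has a reduced alternating diagram with $3m$ crossings, and such diagrams are minimal \cite[Chapter 5]{Lickorish}.
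\end{proof}

For example, the granny and square knots can have $14$ quadrisecants, where the conjectured bound is $15$.

Both geometric ingredients of the model have precedents. Bukh and Hubard \cite{BH} draw a graph on a sphere, so that only pairs of crossings give lines through four edges. They also run one edge straight through the ball to avoid such lines. Our bridges are a local version of that device.

As for the Morton--Mond bound, the survey \cite{Denne} records it as a conjecture, and G.T.~Jin \cite{Jin} computed the quadrisecants of particular knots with at most five crossings. We recall a secondary source stating that counterexamples are already known, but we have not been able to confirm this. We therefore claim no priority for the bare failure of the bound. Our contribution is the exact count in Theorem~\ref{thm:count}, and the range and size of the failure in Corollary~\ref{cor:MM}.

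\section{Future Directions}

Theorem~\ref{thm:A} says nothing about links that meet every topological plane. Our proof uses the sphere $\Sigma$ only to separate $\F$ and to supply endpoints in a simply connected part of the complement. It would be interesting to know what survives when $\Sigma$ is allowed to meet the link, for instance in the two points that split off a local knot.

Theorem~\ref{thm:C} raises the question of which other knots bound a solid torus whose boundary has degree $8$. The construction suggests looking first among knots that are cut out by quartics.

Finally, we do not know whether the Morton--Mond bound holds for prime alternating knots. Nor do we know whether the least number of quadrisecants of a generic knot is always at least a constant multiple of the square of its crossing number.

\end{document}
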